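\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\sE}{\mathscr E}
\newcommand{\sP}{\mathscr P}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sX}{\mathscr X}
\newcommand{\fn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Ea}{E^{\rm app}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title[The quasineutral limit of Vlasov--Maxwell]{The quasineutral limit of\\ the Vlasov--Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
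\maketitle

\noindent\textbf{\small Abstract}. {\small The neutral Vlasov system \cite{TC15}, called kinetic electron MHD when only the electrons move, is the formal limit of the relativistic Vlasov--Maxwell equations as the Debye length $\eps$ and the inverse of the speed of light vanish together. This limit has been justified for cold \cite{BMP03,PSR04} and for analytic \cite{GIRR25} electrons, and it fails near Penrose unstable equilibria \cite{HKN16a}. We treat warm, inhomogeneous, non-analytic plasmas, with any finite number of mobile species and compact support in velocity. We first solve the Cauchy problem for the limit system under a Penrose condition. We then prove that every smooth solution which is Penrose stable on $[0,T]$ is approached by Vlasov--Maxwell solutions on the whole of $[0,T]$, at the rate $\eps^2$. This holds for all sufficiently prepared data, a class which tolerates polynomially small perturbations of finitely many derivatives. The magnetic coupling is controlled by the partial ellipticity which electron inertia brings to extended MHD \cite{BC24}, and the plasma oscillations by a square root of the susceptibility.}

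\medskip

\noindent\textbf{\small Keywords}. {\small Vlasov--Maxwell system; Quasineutral limit; Kinetic electron and extended magnetohydrodynamics; Penrose stability; Partially elliptic systems; Pseudo-differential operators; Nash--Moser iteration.}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}\label{intro}

The Vlasov--Maxwell system governs a collisionless plasma and the electromagnetic field that it creates. In many plasmas, the Debye length is far below the scales of interest and the particles are much slower than light. It is then customary to impose exact charge neutrality and to drop the displacement current. The outcome is the \emph{neutral Vlasov system} \cite{TC15}, or \emph{kinetic electron MHD} \cite{HKN16a,GIRR25} when the ions are frozen. It is the kinetic counterpart of extended magnetohydrodynamics (XMHD): it retains the Hall effect and the electron inertia, without any fluid closure. It is also the model which asymptotic preserving particle codes are designed to capture \cite{DDD17}.

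\smallskip

\noindent Take the skin depth as unit of length and the thermal speed as unit of velocity. The Debye length is then a small number $\eps$, and the speed of light is $1/\eps$. Consider finitely many species, labelled by $a$, with charges $q_a\neq0$, masses $m_a>0$ and distribution functions $f_a(t,x,v)\ge0$, where $(x,v)\in\TT^3\times\RR^3$. With $\nabla\equiv\nabla_x$ and $\hat v:=v\,(1+\eps^2|v|^2)^{-1/2}$, the equations are
\begin{equation}\label{VM}
\left\{\begin{array}{l}
\displaystyle \partial_tf_a+\hat v\cdot\nabla f_a+\frac{q_a}{m_a}\,(E+\hat v\times B)\cdot\nabla_vf_a=0\,,\medskip\\
\eps^2\,\partial_tE-\nabla\times B+j=0\,,\qquad \partial_tB+\nabla\times E=0\,,
\end{array}\right.
\end{equation}
together with the constraints
\begin{equation}\label{gauss}
\eps^2\,\nabla\cdot E=\rho\,,\qquad\nabla\cdot B=0\,.
\end{equation}
Given a smooth background charge $\bar\rho(x)$, possibly zero, the charge and the current are
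$$\rho:=\bar\rho+\sum_aq_a\int f_a\,dv\,,\qquad j:=\sum_aq_a\int\hat v\,f_a\,dv\,.$$
The neutral Vlasov system is \eqref{VM}-\eqref{gauss} with $\eps=0$. It has no evolution equation for $E$. Instead, introduce
$$F:=\sum_a\frac{q_a^2}{m_a}\,f_a\,,\qquad n:=\int F\,dv\,,$$
and differentiate the relation $\nabla\times B=j$ in time. This gives the generalized Ohm's law
\begin{equation}\label{ohm}
\mathscr L E=\nabla\cdot\sum_aq_a\int v\otimes v\,f_a\,dv-\Big(\int v\,F\,dv\Big)\times B\,,\qquad\mathscr L:=n\,\id+\nabla\times\nabla\times\,.
\end{equation}
The operator $\mathscr L$ is only of order zero on gradients. Thus $E$ appears to be one derivative less regular than $f=(f_a)_a$. For $\eps>0$, this difficulty is compounded by Langmuir waves and light waves, whose frequencies are at least of order $1/\eps$.

\smallskip

\noindent Subsection \ref{background} reviews earlier work. Subsections \ref{intro0} and \ref{introeps} contain our results for $\eps=0$ and for $\eps\to0$, followed by the plan of the paper.

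\subsection{Mathematical background}\label{background}
In the electrostatic approximation, the quasineutral limit was justified by Grenier \cite{Gre96} for analytic data and by Brenier \cite{Bre00} for cold data. Two-stream instabilities destroy it in finite regularity \cite{HKH15}, and they make the limit equations ill-posed \cite{HKN16b,Bar20}. Han-Kwan and Rousset \cite{HKR16} established it for Penrose stable Sobolev data in a model of ions with a screened potential. That model has no Langmuir waves, and its linearization is elliptic uniformly in $\eps$. We refer to \cite{Iac26} for a recent survey.

\smallskip

\noindent For the electromagnetic system, the available results concern electrons on a fixed background.
\begin{itemize}
\item[-] Brenier, Mauser and Puel \cite{BMP03}, and Puel and Saint-Raymond \cite{PSR04}, consider data which become monokinetic. The limit is then a fluid model.
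\item[-] Han-Kwan and Nguyen \cite{HKN16a} raise the question of the validity of the kinetic limit, and they point out the loss of a derivative in the limit system. They show that, near positive homogeneous equilibria which are Penrose unstable, perturbations of size $\eps^p$ in any Sobolev norm can reach size one in a time $O(\eps|\log\eps|)$, however large $p$ is.
\item[-] Gagnebin, Iacobelli, Rege and Rossi \cite{GIRR25} prove the kinetic limit for a short time, for data which are uniformly analytic in $x$. They need neither stability nor preparation.
\end{itemize}
The long time estimates of \cite{HKNR18} deal with another regime: a fixed Debye length, near homogeneous equilibria. To our knowledge, for warm inhomogeneous plasmas outside the analytic class, neither the solvability of the neutral Vlasov system nor its derivation from \eqref{VM} was known. We obtain both. The proof combines two mechanisms.
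\begin{itemize}
\item[-] \emph{The transverse fields are subordinate.} This idea is taken from the work of Besse and Cheverry on XMHD \cite{BC24}. They observed that electron inertia produces a constitutive relation, built on the very operator $\mathscr L$ of \eqref{ohm}, which gains two derivatives on solenoidal fields. Magnetic terms which seem to lose derivatives are thereby demoted to source terms, while the divergence is recovered from a conserved constraint. We show that this structure persists for the Vlasov equation, uniformly in $\eps$, in the range of frequencies where particles can resonate.
\item[-] \emph{The longitudinal field has a symmetrizer which does not depend on $\eps$.} This field is governed by the symbol $\eps^2+\chi$, where $\chi$ is the susceptibility. That symbol is not elliptic, since it vanishes on Langmuir waves. But the Penrose condition says that $\chi$ avoids the negative axis. Hence both terms of $\chi^{-1/2}(\eps^2+\chi)=\eps^2\chi^{-1/2}+\chi^{1/2}$ have a positive real part, and the sharp G{\aa}rding inequality applies.
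\end{itemize}
Several other tools are borrowed. Displacement variables for the Vlasov equation go back to Low \cite{Low58}. The gain of regularity by velocity averaging along straightened characteristics, and its use with a symbolic calculus in the Laplace variable, come from \cite{HKR16}. The weighted space-time estimates follow the method of Kreiss \cite{Kre70,BGS07}, and the notion of prepared data is that of Browning and Kreiss \cite{BK82}.

\subsection{The neutral situation}\label{intro0}
We denote by $|\cdot|_m$ the $C^m$-norm in all the variables present. All distribution functions are non-negative and compactly supported in $v$. The susceptibility of a profile $F(v)$ is
\begin{equation}\label{chi}
\chi(\lambda,k):=\int\frac{F(v)}{(\lambda+ik\cdot v)^2}\,dv\,,\qquad\re\lambda>0\,,\quad k\in\RR^3\,.
\end{equation}

\begin{defi}[Penrose conditions]\label{penrose}
The profile $F$ satisfies $(P_0)$, with margin $\kappa>0$, if $(|\lambda|^2+|k|^2)\,|\chi(\lambda,k)|\ge\kappa$ for all $\re\lambda>0$ and $k\in\RR^3$. It satisfies $(P)$ if, in addition, the dielectric function $1+\chi$ has no zero with $\re\lambda>0$ and $k\in\RR^3$.
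\end{defi}

\noindent The second requirement is the absence of growing electrostatic modes \cite{Pen60}. Since $\chi$ is homogeneous of degree $-2$, the condition $(P)$ implies that $\chi$ omits $(-\infty,0]$. Taking $k=0$ in $(P_0)$ gives $n\ge\kappa$.

\begin{theo}[Local well-posedness of the neutral Vlasov system]\label{th0}
Let $(f_0,B_0)$ be smooth, with $f_0$ supported in $|v|\le R_0$, and
$$\rho_0=0\,,\qquad j_0=\nabla\times B_0\,,\qquad\nabla\cdot B_0=0\,.$$
Assume that $F_0(x,\cdot)$ satisfies $(P_0)$ with margin $\kappa$ for all $x$. Then \eqref{VM}-\eqref{gauss} with $\eps=0$ has a unique smooth solution $(f,E,B)$ on some interval $[-T,T]$ with $(f,B)(0)=(f_0,B_0)$. Apart from the charges and masses, $T>0$ depends only on $\kappa$, $R_0$ and $|(f_0,B_0)|_N$, where $N$ is a universal integer.
\end{theo}

\subsection{The quasineutral framework}\label{introeps}
Let $(f^0,E^0,B^0)$ be a smooth solution for $\eps=0$, defined on an open interval containing $[0,T]$, with $f^0$ supported in $|v|\le R_0-1$. For $\eps>0$, a \emph{datum} is a smooth triple $\mathsf d=(f_0,E_0,B_0)$ satisfying \eqref{gauss}, with $f_0$ supported in $|v|\le R_0$. The equations \eqref{VM} determine from $\mathsf d$ all the time derivatives $E_l=\partial_t^lE(0,\cdot)$. We say that $\mathsf d$ is \emph{$(N,\eta)$-prepared} when
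\begin{equation}\label{prepared}
|f_0-f^0(0)|_N+|B_0-B^0(0)|_N+\sum_{l=0}^N|E_l-\partial_t^lE^0(0)|_N\le\eta\,.
\end{equation}

\begin{theo}[Quasineutral limit]\label{theps}
Assume that $F^0(t,x,\cdot)$ satisfies $(P)$ for all $(t,x)$.
\begin{itemize}
\item[i)] For every integer $r$, there are $N$, $c>0$ and $C$ with the following property. If $0<\eps^2\le\eta\le c\,\eps$, then every $(N,\eta)$-prepared datum launches a unique smooth solution of \eqref{VM}-\eqref{gauss} on $[0,T]$, and
\begin{equation}\label{rate}
|(f,E,B)-(f^0,E^0,B^0)|_r\le C\,\eta\qquad\text{on }[0,T]\,.
\end{equation}
\item[ii)] For every $N$, there are a constant $C_N$ and, for all small $\eps$, a datum $\mathsf d^\eps$ such that every datum $\mathsf d$ with $|\mathsf d-\mathsf d^\eps|_{2N}\le\eps^{2N+2}$ is $(N,C_N\eps^2)$-prepared.
\end{itemize}
\end{theo}

\noindent Thus every stable solution is a limit of Vlasov--Maxwell solutions at the rate $\eps^2$. There is no restriction on its size or on $T$. The convergence survives perturbations of the type which destroy it in \cite{HKN16a}.

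\smallskip

\noindent The condition $(P_0)$ is open, but $(P)$ is not, because a small bump on the tail breaks it. Section \ref{examples} exhibits a class of data for which $(P)$ does propagate for a short time. For electrons, this class contains a truncated local Maxwellian for \emph{every} smooth solenoidal magnetic field and \emph{every} smooth positive temperature. It also contains electron-ion plasmas.

\begin{rem}[Scope]
The proofs are unchanged if $\hat v$ is replaced by $v$ in \eqref{VM}. They do not cover unbounded velocity supports, nor unprepared data carrying large plasma oscillations. For the latter, the analytic theorem of \cite{GIRR25} is not superseded.
\end{rem}

\noindent In Section \ref{polar}, the system is reduced to one equation on $E$, whose linearization is a Maxwell system with a pseudo-differential constitutive relation. Section \ref{linear} inverts this linearization uniformly in $\eps\ge0$. It separates two regimes.
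\begin{itemize}
\item[-] For $|\lambda|\gg|k|$, the waves outrun all the particles. The plasma responds like a fluid, and the usual energy method works. The light waves belong here.
\item[-] For $|\lambda|\lesssim|k|$, resonances occur. This is where the two mechanisms of Subsection \ref{background} are used.
\end{itemize}
Theorems \ref{th0} and \ref{theps} are deduced in Sections \ref{neutral} and \ref{quasi}. Section \ref{examples} is about stable configurations. Standard tools are collected in the Appendix, Section \ref{appendix}. Throughout, $\sQ$ is the orthogonal projector on gradients, and $\sP:=\id-\sQ$.

\section{The polarization formulation}\label{polar}
In Subsection \ref{eqE}, we eliminate $f$ and $B$. In Subsection \ref{constit}, we compute the response of the plasma to a variation of the fields. In Subsection \ref{symbol}, we identify its symbol.

\subsection{The equation on the electric field}\label{eqE}
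Fix a compact interval $I$, times $t_0<T$ in $I$, and $\eps\in[0,1]$. Fix also smooth values $(f_0,B_0)$ at time $t_0$, with $\nabla\cdot B_0=0$ and $f_0$ supported in $|v|\le R_0$. Given $E\in C^\infty(I\times\TT^3)$, set $B:=B_0-\int_{t_0}^t\nabla\times E$. Let $Z_a(t';t,x,v)=(X_a,V_a)$ be the value at time $t'$ of the characteristic of species $a$ which passes through $(x,v)$ at time $t$. This flow preserves the Lebesgue measure. Define $f_a:=f_{a,0}\circ Z_a(t_0;t,\cdot)$ and
\begin{equation}\label{Phi}
\Phi(E):=\eps^2\,\partial_tE-\nabla\times B+j\,.
\end{equation}
Then \eqref{VM} reads $\Phi(E)=0$. The constraints \eqref{gauss} are propagated, because
\begin{equation}\label{divPhi}
\nabla\cdot\Phi(E)=\partial_t(\eps^2\,\nabla\cdot E-\rho)\,.
\end{equation}
Let $\sE$ be the space of smooth vector valued functions on $\Omega:=(-\infty,T]\times\TT^3$ which vanish for $t\le t_0$. Its elements are extended beyond $T$ as in Subsection \ref{NMsection}. The values of $\Phi$ on $[t_0,T]$ do not depend on this extension. We write $\partial_t^{-1}$ for integration from $-\infty$, and
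$$\fn_m:=1+|f_0|_m+|B_0|_m+|E|_m\,.$$

\begin{lem}[Tame bounds]\label{tame}
There is a universal integer $d_0$ such that, when $\fn_{d_0}$ is bounded, the support of $f$ in $v$ is bounded and
$$|f|_m+|\Phi(E)|_m\le C_m\,\fn_{m+d_0}\,,\qquad|\Phi'(E)\dot E|_m\le C_m\big(|\dot E|_{m+d_0}+\fn_{m+d_0}\,|\dot E|_{d_0}\big)\,.$$
When $\fn_{m+d_0}$ is bounded, we have $|\Phi''(E)(\dot E,\dot E)|_m\le C_m|\dot E|^2_{m+d_0}$, and $(f,B,\Phi(E))\in C^m$ is a Lipschitz function of $\eps^2$ and of $(f_0,B_0,E)\in C^{m+d_0}$. All constants are uniform in $\eps$.
\end{lem}

\begin{proof}
Along characteristics, $|V_a|$ has a derivative bounded by $C|E|$. This confines the discussion to a compact set, on which $\hat v$ is a smooth function of $(\eps^2,v)$. There, $\Phi$ is built from the flow of an ordinary differential equation, compositions, products, derivatives and integrals. The bounds are the usual tame estimates for these operations \cite[Part II]{Ham82}, which follow from the chain rule, Gr\"onwall's lemma and interpolation.
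\end{proof}

\subsection{The kinetic constitutive relation}\label{constit}
For $v\in\RR^3$, define a $6\times6$ matrix $J(v)$ by
$$J(v)\,(E,B):=(K,K\times v)\,,\qquad K:=E+v\times B\,.$$
It is symmetric, since $J(v)U\cdot U'=K\cdot K'$. To a matrix valued amplitude $G$, associate the operator
\begin{equation}\label{XG}
\sX_GU(t,x):=\int_0^\infty\!\!\int_{\RR^3}s\,G(t,x,s,w)\,U(t-s,x-sw)\,dw\,ds\,.
\end{equation}

\begin{lem}[Polarization and magnetization]\label{PM}
Assume that $\fn_{d_0}$ is bounded, with $d_0$ enlarged if necessary. Let $s_0>0$ and $\eps$ be small enough in terms of this bound, with $t_0-s_0\in I$. For $\dot E\in\sE$, put $\dot B:=-\partial_t^{-1}\nabla\times\dot E$ and $\dot U:=(\dot E,\dot B)$. Then
\begin{equation}\label{linPhi}
\Phi'(E)\dot E=\partial_t(\eps^2\dot E+P)-\nabla\times(\dot B-M)\,,\qquad(P,M)=\sX_G\,\dot U+\mathscr R\,\dot U\,.
\end{equation}
The amplitude $G$ is defined whenever $[t-s_0,t]\subset I$. It is smooth, it is supported in $\{s\le s_0,\ |w|\le R\}$ for some fixed $R\ge1$, and
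\begin{equation}\label{Gbounds}
|G|_m\le C_m\,\fn_{m+d_0}\,,\qquad|G_{|s=0}-FJ|_m\le C_m\,\eps^2\,\fn_{m+d_0}\,.
\end{equation}
The operator $\mathscr R$ obeys the same tame bound as $\Phi'(E)$. It is delayed: if $\dot U=0$ for $t\le t_1$, then $\mathscr R\dot U=0$ for $t\le t_1+s_0/2$.
\end{lem}

\begin{proof}
Consider the particle which the unperturbed flow brings to $(x,v)$ at time $t$. By Duhamel's formula, the first variation of its position is
\begin{equation}\label{xi}
\xi_a(t,x,v)=\frac{q_a}{m_a}\int_0^{t-t_0}\Xi_a\,\big(\dot E+\hat V_a\times\dot B\big)(t-s,X_a)\,ds\,.
\end{equation}
Here $(X_a,V_a)=Z_a(t-s;t,x,v)$, and $\Xi_a:=(\partial_vX_a)(t;t-s,X_a,V_a)$. At $s=0$, we have $\Xi_a=0$ and $\partial_s\Xi_a=\partial_v\hat v$. Define
$$P:=\sum_aq_a\int f_a\,\xi_a\,dv\,,\qquad M:=\sum_aq_a\int f_a\,\xi_a\times\hat v\,dv\,.$$
Let $\xi_a'$ be the derivative of $\xi_a$ along the flow, that is, the variation of the velocity. For a test field $\varphi(x)$, writing the integrals in Lagrangian variables gives
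\begin{align*}
\int\dot\jmath\cdot\varphi\,dx&=\sum_aq_a\iint f_a\,\big(\xi_a'\cdot\varphi+\hat v\cdot(\xi_a\cdot\nabla)\varphi\big)\,dx\,dv\,,\\
\frac d{dt}\int P\cdot\varphi\,dx&=\sum_aq_a\iint f_a\,\big(\xi_a'\cdot\varphi+\xi_a\cdot(\hat v\cdot\nabla)\varphi\big)\,dx\,dv\,.
\end{align*}
The difference is $\int M\cdot\nabla\times\varphi\,dx$. Hence the variation of the current is $\dot\jmath=\partial_tP+\nabla\times M$, which is the first part of \eqref{linPhi}.

Split \eqref{xi} with a smooth cutoff in $s$, equal to $1$ for $s\le s_0/2$ and to $0$ for $s\ge s_0$. The part with $s\ge s_0/2$ defines $\mathscr R$. In the other part, write
$$X_a=x-sw\,,\qquad w:=\int_0^1\hat V_a(t-\theta s;t,x,v)\,d\theta\,.$$
On a large fixed ball, the map $v\mapsto w$ is within $O(s+\eps^2)$ of the identity in $C^1$. It is therefore a diffeomorphism onto its image. Since $\Xi_a/s$ is smooth, this change of variables yields \eqref{XG}. At $s=0$, we have $w=\hat v=v+O(\eps^2)$ and $\Xi_a/s=\id+O(\eps^2)$. The bounds follow as in Lemma \ref{tame}, the inversion of a diffeomorphism being tame as well.
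\end{proof}

\subsection{The symbol of the constitutive relation}\label{symbol}
Let $\gamma\ge1$. The letter $\lambda$ stands both for the number $\gamma+i\tau$ and for the operator $\gamma+\partial_t$. Put $\zeta:=(|\lambda|^2+|k|^2)^{1/2}$. The Sobolev space $\cH^\sigma(\RR\times\TT^3)$ is given the norm $\|u\|_\sigma:=\|\zeta^\sigma\hat u\|_{L^2}$, so that $\gamma\|u\|_{\sigma-1}\le\|u\|_\sigma$. The symbol classes $\Gamma^m$ and their calculus are recalled in Subsection \ref{calculus}.

\begin{lem}[The response is of order $-2$]\label{order}
Let $G$ be defined for all $t\in\RR$ and $s\ge0$, bounded with all its derivatives, and supported in $|w|\le R$. Then $e^{-\gamma t}\sX_Ge^{\gamma t}=\Op(X_G)$ with $X_G\in\Gamma^{-2}$, and
$$X_G-\int\frac{G(t,x,0,w)}{(\lambda+ik\cdot w)^2}\,dw\in\Gamma^{-3}\,.$$
Each seminorm of these two symbols is bounded by $C|G|_N$ for some $N$.
\end{lem}

\begin{proof}
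We have $X_G=I_1(G)$, where
$$I_l(G):=\int_0^\infty\!\!\int s^l\,G\,e^{-s(\lambda+ik\cdot w)}\,dw\,ds\,.$$
We claim that $|I_l(G)|\le C|G|_{l+2}\,\zeta^{-l-1}$. If $|\lambda|\le2R|k|$, integrations by parts in $w$ bound the inner integral by $Cs^l(1+s|k|)^{-l-2}$, and the claim follows. If $|\lambda|\ge2R|k|$, then $|\lambda+ik\cdot w|\ge|\lambda|/2$ on the support. We integrate by parts $l+1$ times in $s$. The first $l$ boundary terms vanish, and the last integral converges because $\gamma\ge1$.

A derivative in $(\tau,k)$ raises $l$ by one, and a derivative in $(t,x)$ falls on $G$. Hence $I_l(G)\in\Gamma^{-l-1}$. Finally, write $G=G_{|s=0}+s\,G_1$. Then $X_G=I_1(G_{|s=0})+I_2(G_1)$, and the first term is the announced integral.
\end{proof}

\noindent In particular, $\chi\in\Gamma^{-2}$. By homogeneity, the bounds on $\chi$ and on its derivatives hold for all $\re\lambda>0$. Thus $\chi$ extends smoothly to $\{\re\lambda\ge0\}\setminus\{(0,0)\}$, and the best margin in $(P_0)$ is a Lipschitz function of $F\in C^3$.

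\section{The linearized equations}\label{linear}
The $L^2$-estimate of Subsection \ref{L2} is the core of the paper. Subsection \ref{solv} derives existence and causality from it. Subsection \ref{higher} gives higher order estimates and inverts $\Phi'(E)$. We drop the dots.

\subsection{$L^2$-energy estimates}\label{L2}
Let $F(t,x,v)\ge0$ be defined for all $t\in\RR$, bounded with all its derivatives, and supported in $|v|\le R$, with $R\ge1$. We assume that
\begin{equation}\label{hyp}
0\le120\,R\,\eps\le1\,,\qquad F(t,x,\cdot)\text{ satisfies $(P_0)$ with margin $\kappa$, and $(P)$ if }\eps>0\,.
\end{equation}
We consider operators of the form
\begin{equation}\label{class}
\sX=\Op(\Sigma_F+\eps X'+X'')\,,\qquad\Sigma_F:=\int\frac{F\,J(v)}{(\lambda+ik\cdot v)^2}\,dv\,,\quad X'\in\Gamma^{-2},\quad X''\in\Gamma^{-3}.
\end{equation}
Given a source $Y=(Y_P,Y_M)$, the system on $U=(E,B)$ is
\begin{equation}\label{L}
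\lambda B+\nabla\times E=0\,,\qquad\lambda(\eps^2E+P)=\nabla\times(B-M)\,,\qquad(P,M)=\sX U+Y\,.
\end{equation}

\begin{lem}[The symmetrizer]\label{sym}
There is a scalar symbol $\Lambda\in\Gamma^1$ such that
$$\eps^2\re\Lambda\ge c\,\gamma\,\eps^2\,,\qquad\re(\Lambda\chi)\ge c\,\gamma\,\zeta^{-2}\,.$$
The constant $c>0$ and each seminorm of $\Lambda$ are controlled by $\kappa$, $R$ and finitely many derivatives of $F$.
\end{lem}

\begin{proof}
If $\eps=0$, take $\Lambda:=(\zeta\chi)^{-1}$. If $\eps>0$, then $\chi$ omits $(-\infty,0]$, and we take the principal determination $\Lambda:=\chi^{-1/2}$. In both cases $\Lambda\in\Gamma^1$, by the chain rule and the lower bound $|\chi|\ge\kappa\zeta^{-2}$.

In the second case, fix $(t,x,k)$. The function $\lambda\mapsto\re\Lambda$ is positive and harmonic on the right half-plane. By the Herglotz representation, it is the sum of $b\re\lambda$ and of the Poisson integral of a non-negative measure, where $b=\lim_{\lambda\to+\infty}\Lambda/\lambda=n^{-1/2}$. Hence $\re\Lambda\ge n^{-1/2}\gamma$. Finally, $\re(\Lambda\chi)=\re(1/\Lambda)=|\chi|\re\Lambda$.
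\end{proof}

\begin{prop}[Energy estimate, uniform in $\eps$]\label{energy}
Assume \eqref{hyp}-\eqref{class}, and let $\sigma\in\mathbb Z$. There are $\gamma_\sigma$ and $C_\sigma$ such that, for $\gamma\ge\gamma_\sigma$, all $U,Y\in\cH^\infty$ solving \eqref{L} satisfy
\begin{equation}\label{apriori}
\gamma\,\|U\|_\sigma\le C_\sigma\,\|Y\|_{\sigma+3}\,.
\end{equation}
The constants depend only on $\sigma$, $\kappa$, $R$, and on bounds for finitely many derivatives of $F$ and seminorms of $X'$ and $X''$. The number of these depends only on $\sigma$.
\end{prop}

\begin{proof}
\emph{Step 1: reductions.} Conjugation by $\zeta^{\sigma+1}$ only modifies $X''$. We can thus take $\sigma=-1$. With $\cN(U):=\|U\|_{-1}+\eps\|U\|_0$, it suffices to prove that, for all $\gamma\ge1$,
\begin{equation}\label{goal}
\gamma\,\cN(U)\le C\,\big(\cN(U)+\|Y\|_2\big)\,.
\end{equation}
Since $\|\Op(\eps X'+X'')U\|_2\le C\cN(U)$, this term can be put in $Y$. So let $\sX=\Op(\Sigma_F)$.

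If $\psi(\gamma,\tau,k)$ is a scalar multiplier in $\Gamma^0$, then $\psi U$ solves \eqref{L} with the source $\psi Y+[\psi,\sX]U$, and $\|[\psi,\sX]U\|_2\le C\|U\|_{-1}$. By a partition of unity, we may therefore assume that $\hat U$ is supported either in $\{|\lambda|\ge40R|k|\}$ or in $\{|\lambda|\le80R|k|\}$.

\smallskip

\noindent\emph{Step 2: the fluid zone $|\lambda|\ge40R|k|$.} Here $\hat B=-i\lambda^{-1}k\times\hat E$, so that $|\hat B|\le|\hat E|$. Pair the second equation of \eqref{L} with $E$, and use the first one. This gives
\begin{equation}\label{poynting}
\gamma\,\eps^2\|E\|_0^2+\gamma\,\|B\|_0^2+\re\langle\lambda P+\nabla\times M,E\rangle=0\,.
\end{equation}
Introduce the matrix $\mathsf T:=\id-i\,(\lambda+ik\cdot v)^{-1}\,k\otimes v$. At the level of symbols, we have
$$K=E+v\times B=\lambda^{-1}(\lambda+ik\cdot v)\,\mathsf TE\,,\qquad\lambda K+ik\times(K\times v)=(\lambda+ik\cdot v)\ {}^t\mathsf T\,K\,.$$
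Choose $\psi\in\Gamma^0$ non-negative, equal to $1$ on the zone, and supported in $\{|\lambda|\ge20R|k|\}$. By the symbolic calculus,
$$\lambda P+\nabla\times M=\Op(\psi S)E+\Op(\Gamma^{-2})E+\lambda Y_P+\nabla\times Y_M\,,\qquad S:=\frac1\lambda\int F\ {}^t\mathsf T\,\mathsf T\,dv\,.$$
On the support of $\psi$, we can expand $\mathsf T=\id+\sum_{l\ge1}(i/\lambda)^l\,\mathsf T_l$, where the $\mathsf T_l$ are real and of norm at most $(R|k|)^l$. Therefore
$$S=\frac n\lambda\,\id+\sum_{l\ge1}\frac{i^l}{\lambda^{l+1}}\,S_l\,,\qquad S_l\text{ real symmetric}\,,\quad|S_l|\le n\,(l+1)\,(R|k|)^l\,.$$
Write $\lambda=i|\lambda|e^{-i\theta}$, so that $\gamma=|\lambda|\sin\theta$. Then
$$|\re(i^l\lambda^{-l-1})|=|\lambda|^{-l-1}\,|\sin(l+1)\theta|\le(l+1)\,\gamma\,|\lambda|^{-l-2}\,.$$
It follows that
$$\frac{S+S^*}2\ge\frac{n\,\gamma}{|\lambda|^2}\Big(1-\sum_{l\ge1}\frac{(l+1)^2}{20^l}\Big)\,\id\ge\frac{\kappa\,\gamma}{2\,\zeta^2}\,\id\,.$$
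Apply the sharp G{\aa}rding inequality to $\psi\,(S-\kappa\gamma\zeta^{-2}/2)\in\Gamma^{-1}$. Then \eqref{poynting} yields
$$\gamma\,\big(\eps^2\|E\|_0^2+\|E\|_{-1}^2\big)\le C\,\big(\|E\|_{-1}+\|Y\|_2\big)\,\|E\|_{-1}\,,$$
which implies \eqref{goal}.

\smallskip

\noindent\emph{Step 3: the kinetic zone $|\lambda|\le80R|k|$, transverse fields.} The first equation of \eqref{L} gives $k\cdot\hat B=0$ and $|\widehat{\sP E}|\le80R\,|\hat B|$. Apply $\sP$ to the second equation, and divide by $|k|$. On the zone, we get
$$|\hat B|\le(80R\eps)^2\,|\hat B|+80R\,|\hat P|+|\hat M|\,.$$
By \eqref{hyp}, the first term on the right is absorbed. Since $\sX$ is of order $-2$, this provides the gain of two derivatives
\begin{equation}\label{gain}
\|(\sP E,B)\|_1\le C\,\|(P,M)\|_1\le C\,\big(\|U\|_{-1}+\|Y\|_2\big)\,.
\end{equation}
The left hand side dominates $\gamma\,\cN(\sP E,B)/2$. It remains to control $e:=\sQ E$.

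\smallskip

\noindent\emph{Step 4: the kinetic zone, longitudinal field.} Apply $\sQ$ to the second equation of \eqref{L}, and divide by $\lambda$. This gives the Gauss law $\sQ(\eps^2E+P)=0$. The upper left block of $\Sigma_F$ is $\chi\,\id$. Hence $P=\Op(\chi)e+P'$ with $\|P'\|_2\le C(\|(\sP E,B)\|_0+\|Y\|_2)$, and
\begin{equation}\label{long}
\eps^2e+\Op(\chi)\,e=z:=\sP\Op(\chi)\,e-\sQ P'\,.
\end{equation}
Choose $\psi\in\Gamma^0$ equal to $1$ on the zone and supported in $\{|\lambda|\le160R|k|\}$. Then $\psi\sQ\in\Op(\Gamma^0)$ and $e=\psi\sQ e$. Since $\chi$ is scalar and $\sP\sQ=0$, the term $\sP\Op(\chi)e=\sP[\Op(\chi),\psi\sQ]e$ is of order $-3$ in $e$. With \eqref{gain}, we obtain
$$\|z\|_2\le C\,\big(\|U\|_{-1}+\|Y\|_2\big)\,.$$
Apply $\Op(\Lambda)$ to \eqref{long}, and pair with $e$. As $\Op(\Lambda)\Op(\chi)-\Op(\Lambda\chi)$ is of order $-2$,
$$\eps^2\re\langle\Op(\Lambda)e,e\rangle+\re\langle\Op(\Lambda\chi)e,e\rangle\le C\,\big(\|e\|_{-1}+\|z\|_2\big)\,\|e\|_{-1}\,.$$
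By Lemma \ref{sym} and the sharp G{\aa}rding inequality in $\Gamma^1$ and in $\Gamma^{-1}$, the left hand side is at least $(c\gamma-C)(\eps^2\|e\|_0^2+\|e\|_{-1}^2)$. This proves \eqref{goal}.
\end{proof}

\subsection{Existence and causality}\label{solv}
Let $G$ be as in Lemma \ref{order}, and supported in $s\le1$. We call $G$ \emph{admissible} when
$$G_{|s=0}=FJ+\eps\,G'\,,$$
with $F$ as in \eqref{hyp}, and $G'$ bounded with all its derivatives and supported in $|w|\le R$. By Lemma \ref{order}, the operator $\Op(X_G)$ is then of the form \eqref{class}. Define
$$L_GE:=\partial_t(\eps^2E+P)-\nabla\times(B-M)\,,\qquad B:=-\partial_t^{-1}\nabla\times E\,,\quad(P,M):=\sX_G(E,B)\,.$$

\begin{lem}[Causal solvability]\label{causal}
Let $G$ be admissible, and $\sigma\ge20$. There is $\gamma_\sigma'$, with the same dependence as $\gamma_\sigma$, for which the following holds. Let $H$ be bounded on $\RR\times\TT^3$ with all its derivatives, and zero for $t\le t_1$. Then $L_GE=H$ has a smooth solution, which vanishes for $t\le t_1$ and satisfies $e^{-\gamma t}E\in\cH^\sigma$ for all $\gamma\ge\gamma'_\sigma$. For each such $\gamma$, it is the only solution in $e^{\gamma t}\cH^\sigma$.
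\end{lem}

\begin{proof}
Put $L^\mu:=e^{-\mu t}L_Ge^{\mu t}$ for $\re\mu\ge1$. This is a holomorphic family of bounded operators from $\cH^{\sigma'}$ to $\cH^{\sigma'-2}$, for every $\sigma'$. For $\mu=\gamma$, it reads
$$L^\gamma=\eps^2\lambda+\lambda^{-1}\nabla\times\nabla\times{}+(\lambda\,,\nabla\times)\ \sX\begin{pmatrix}\id\\-\lambda^{-1}\nabla\times\end{pmatrix},\qquad\sX=\Op(X_G)\,.$$
The equation $L^\gamma E=H$ is \eqref{L} with $Y=(-\lambda^{-1}H,0)$. So \eqref{apriori} gives $\|E\|_{\sigma'}\le C\|L^\gamma E\|_{\sigma'+3}$.

Let $\mathsf D:=\operatorname{diag}(\id,-\id)$. The operator $\bar\lambda\,(L^\gamma)^*\,\bar\lambda^{-1}$ has the same expression as $L^\gamma$, with $\bar\lambda$ in place of $\lambda$ and $\mathsf D\sX^*\mathsf D$ in place of $\sX$. Recall that $J$ is symmetric, and note that $\mathsf DJ(v)\mathsf D=J(-v)$. After the reflection $t\to-t$, we thus recover an operator in the class \eqref{class}, with the profile $F(-t,x,-v)$. This profile satisfies \eqref{hyp}. Applying \eqref{apriori} to the unknown $\bar\lambda E$, we get $\|E\|_{\sigma'}\le C\|(L^\gamma)^*E\|_{\sigma'+3}$.

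Take $\gamma'_\sigma$ so large that both estimates hold for $|\sigma'|\le\sigma+10$. By duality and density, $L^\gamma$ has an inverse, which is bounded from $\cH^{\sigma'+3}$ to $\cH^{\sigma'}$ for $0\le\sigma'\le\sigma$. The same is true for $L^\mu$, locally uniformly in $\re\mu\ge\gamma_\sigma'$, since
\begin{equation}\label{shift}
L^{\mu+i\omega}=e^{-i\omega t}L^\mu e^{i\omega t}\,,\qquad\omega\in\RR\,.
\end{equation}
The resolvent identity shows that $(L^\mu)^{-1}$ is Lipschitz in $\mu$ as a map $\cH^{\sigma+3}\to\cH^{\sigma-5}$, and then that it is holomorphic as a map $\cH^{\sigma+3}\to\cH^{\sigma-10}$. Hence $E:=e^{\mu t}(L^\mu)^{-1}e^{-\mu t}H$ is holomorphic in $\mu$, with values in $L^2_{\rm loc}$. By \eqref{shift}, it does not depend on $\operatorname{Im}\mu$. So it does not depend on $\mu$.

Letting $\gamma\to\infty$ in $\|e^{-\gamma t}E\|_0\le C\gamma^3e^{-\gamma t_1}$ shows that $E=0$ for $t\le t_1$. By uniqueness, $E$ does not depend on $\sigma$ either. It is therefore smooth.
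\end{proof}

\subsection{Higher order estimates}\label{higher}

\begin{prop}[Tame inverse]\label{inverse}
There is a universal integer $N_0\ge3$ with the following property. If $G$ is admissible, then $L_G$ is a bijection of $\sE$, its inverse preserves the property of vanishing for $t\le t_1$, and
$$|L_G^{-1}H|_m\le C_m\,\big(|H|_{m+6}+|G|_{m+N_0+3}\,|H|_3\big)\,.$$
The constant $C_m$ depends only on $m$, $\kappa$, $R$, and on upper bounds for $T-t_0$ and $|(F,G,G')|_{N_0}$.
\end{prop}

\begin{proof}
Extend $H\in\sE$ beyond $T$, and apply Lemma \ref{causal}. This gives surjectivity and the property of supports. If $E\in\sE$ and $L_GE=0$ in $\Omega$, extend $E$ with compact support. Then $L_GE$ vanishes for $t\le T$, and so does $E$, by the same lemma.

Introduce the norms
$$[u]_m:=\sum_{|\alpha|\le m}\gamma^{m-|\alpha|}\,\|e^{-\gamma t}\partial^\alpha u\|_{L^2(\Omega)}\,,\qquad\partial=\partial_{t,x}\,.$$
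Any $u\in\sE$ has a compactly supported extension with $\|e^{-\gamma t}u\|_m\le C_m[u]_m$, uniformly in $\gamma$. Let $U,Y\in\sE$ solve \eqref{L} in $\Omega$, with $\partial_t$ and $\sX_G$ in place of $\lambda$ and $\sX$. Extend $Y$, solve on the whole line by Lemma \ref{causal}, and apply \eqref{apriori} with $\sigma=0$, which is legitimate by density. The solution agrees with $U$ in $\Omega$. Therefore
\begin{equation}\label{local}
\gamma\,[U]_0\le C\,[Y]_3\,,\qquad\gamma\ge\gamma'_{20}\,.
\end{equation}
In the same way, Lemma \ref{order} gives $[\sX_{\partial^\beta G}V]_3\le C|G|_{N_0-1+|\beta|}[V]_1$ for $V\in\sE$. We choose $N_0$ so that this holds, and so that $C$ and $\gamma'_{20}$ are controlled by $|(F,G,G')|_{N_0}$.

In view of \eqref{XG}, the function $\partial^\alpha U$ solves the same system as $U$, with the source
$$\partial^\alpha Y+\sum_{0<\beta\le\alpha}\binom\alpha\beta\,\sX_{\partial^\beta G}\,\partial^{\alpha-\beta}U\,.$$
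Apply \eqref{local}, multiply by $\gamma^{m-|\alpha|}$, and sum over $|\alpha|\le m$. We find
$$\gamma\,[U]_m\le C_m\Big([Y]_{m+3}+\sum_{l=0}^{m-1}|G|_{N_0+l}\,[U]_{m-l}\Big)\,.$$
Fix $\gamma$ large enough to absorb the term $l=0$. This choice involves only $m$ and the low norms. From now on, $[\cdot]_m$ is equivalent on $\sE$ to the norm of $\cH^m(\Omega)$. By interpolation, $|G|_{N_0+l}\,|G|_{N_0+l'}\le C|G|_{N_0}\,|G|_{N_0+l+l'}$. An induction on $m$, followed by another interpolation, gives
\begin{align*}
\|U\|_{\cH^m(\Omega)}&\le C_m\sum_{l=0}^m\big(1+|G|_{N_0+l}\big)\,\|Y\|_{\cH^{m+3-l}(\Omega)}\\
&\le C_m\big(\|Y\|_{\cH^{m+3}(\Omega)}+|G|_{N_0+m}\,\|Y\|_{\cH^3(\Omega)}\big)\,.
\end{align*}
Take $Y=(-\partial_t^{-1}H,0)$, and use the embedding $\cH^{m+3}(\Omega)\subset C^m(\Omega)$.
\end{proof}

\noindent We can now restore the delayed part $\mathscr R$. This is what allows large times.

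\begin{prop}[Inversion of the linearized operator]\label{full}
In the setting of Lemma \ref{PM}, let $\delta>0$ be such that $[t_0-\delta-s_0,T+\delta]\subset I$. Let $\tilde F$ be a smooth profile satisfying \eqref{hyp} for $t\in[t_0-\delta,T+\delta]$. Assume that, on this interval,
$$|\tilde F|_{N_0}\le b\,,\qquad|F-\tilde F|_{N_0}\le b\,\eps\,.$$
Then $\Phi'(E)$ is a bijection of $\sE$. There is an integer $d_1$, depending only on an upper bound for $(T-t_0)/s_0$, such that, if $\fn_{d_1}\le b$,
\begin{equation}\label{tameinv}
|\Phi'(E)^{-1}H|_m\le C_m\,\big(|H|_{m+d_1}+\fn_{m+d_1}\,|H|_{d_1}\big)\,.
\end{equation}
The constants $C_m$ depend only on $m$, $\kappa$, $R$, $b$, $\delta$, $s_0$ and $I$.
\end{prop}

\begin{proof}
Let $\vartheta:\RR\to[t_0-\delta,T+\delta]$ be equal to the identity on $[t_0,T]$, with derivatives bounded in terms of $\delta$. Replace $G(t,\cdot)$ by $G(\vartheta(t),\cdot)$. This does not change $L_G$ on $\sE$. By \eqref{Gbounds}, the new amplitude is admissible, with the profile $\tilde F(\vartheta(t),\cdot)$ and with $|G'|_{N_0}$ bounded.

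By \eqref{linPhi}, we have $\Phi'(E)=L_G+L'$, where $L'$ is tame and delays supports by $s_0/2$. Thus $L_G^{-1}L'$ is nilpotent on $\sE$, and
$$\Phi'(E)^{-1}=\sum_{0\le l\le2(T-t_0)/s_0}(-L_G^{-1}L')^l\,L_G^{-1}\,.$$
A composition of finitely many tame linear maps is tame, the losses adding up.
\end{proof}

\section{The neutral situation}\label{neutral}
Here $\eps=0$, $t_0=0$ and $I=[-1,1]$. In Subsection \ref{formal}, we solve Ohm's law to infinite order at $t=0$. In Subsection \ref{proof0}, we correct the result into an exact solution.

\subsection{The formal solution}\label{formal}
At $t=0$, we have $n\ge\kappa$. By the Lax--Milgram lemma in $\{u\in L^2;\ \nabla\times u\in L^2\}$, the operator $\mathscr L$ of \eqref{ohm} has a bounded inverse on $L^2$, as in \cite{BC24}. Since $[\partial_{x_i},\mathscr L]=\partial_{x_i}n$, difference quotients show that $\mathscr L^{-1}$ is bounded on each $\cH^m(\TT^3)$, with a norm controlled by $\kappa$ and $|n|_m$.

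The assumption $j_0=\nabla\times B_0$ means that $\Phi(E)=0$ at $t=0$. The computation leading to \eqref{ohm} shows that, at $t=0$,
$$\partial_t^{l+1}\Phi(E)=\mathscr LE_l+\mathcal Q_l(f_0,B_0,E_0,\dots,E_{l-1})\,,\qquad E_l:=\partial_t^lE(0,\cdot)\,,$$
where $\mathcal Q_l$ is polynomial in finitely many derivatives and moments of its arguments. Thus $\Phi(E)$ vanishes to infinite order at $t=0$ for exactly one sequence $(E_l)_l$. Each norm $|E_l|_m$ is controlled by $\kappa$, $R_0$ and finitely many derivatives of the data. Given $N'$, Borel's lemma \eqref{borel} provides a smooth field $\Ea$ with these Taylor coefficients, and with $|\Ea|_{N'}$ controlled in the same way.

\subsection{Proof of Theorem \ref{th0}}\label{proof0}
We will have $T\le s_0$, so that $d_1$ is universal. Take $d:=d_1+N_0+2d_0$, let $D$ be as in Lemma \ref{NM}, and set $N':=D+3d$. For $W\in\sE$ with $|W|_{3d}\le1$, define
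$$\Psi(W):=\Phi(\Ea+W)\,\mathbf 1_{t\ge0}\in\sE\,.$$
The profile generated by $\Ea+W$ satisfies $|F(t)-F_0|_3\le C|t|$. Hence it satisfies $(P_0)$ with margin $\kappa/2$ for $|t|\le2\delta$, where $\delta\le s_0$ is small and independent of $W$ and $T$. Let $T\le\delta$. Proposition \ref{full} applies with $\tilde F=F$. Together with Lemma \ref{tame}, it gives the hypotheses of Lemma \ref{NM}, with constants independent of $T$. For $m\le D+d$, these constants involve only finitely many derivatives of the data.

Since $\Psi(0)$ is flat at $t=0$, we have $|\Psi(0)|_{2d}\le CT$. For small $T$, Lemma \ref{NM} gives a zero of $\Psi$. By \eqref{divPhi}, this is a solution of \eqref{VM}-\eqref{gauss} on $[0,T]$. Negative times are reached by the symmetry $(t,v,B)\to(-t,-v,-B)$, which preserves $(P_0)$. The two pieces have the same Taylor series at $t=0$, so they match smoothly.

\smallskip

\noindent Let $E$ be this solution, and let $\tilde E$ be the electric field of another one. By Subsection \ref{formal}, we have $W:=(\tilde E-E)\mathbf 1_{t\ge0}\in\sE$. On a short interval, $\mathscr R$ does not contribute, and
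$$0=\int_0^1\Phi'(E+\theta W)\,W\,d\theta=L_{\bar G}\,W\,,\qquad\bar G:=\int_0^1G_\theta\,d\theta\,,$$
where $G_\theta$ is the amplitude associated with $E+\theta W$. The averaged profile is close to $F_0$ for small $|t|$. So $\bar G$ is admissible after the change of time used for Proposition \ref{full}. By Proposition \ref{inverse}, $W=0$ near $t=0$. Since our solution satisfies $(P_0)$ throughout $[-T,T]$, the argument can be restarted at any time up to which the two solutions agree, and in both directions. Uniqueness follows. \qed

\section{The quasineutral framework}\label{quasi}
In Subsection \ref{correction}, we correct approximate solutions uniformly in $\eps$. In Subsection \ref{proofeps}, we apply this twice. Choose $\delta>0$ such that $(f^0,E^0,B^0)$ is defined on $I:=[-3\delta,T+\delta]$. By compactness, the margin in $(P_0)$ is uniform on $I\times\TT^3$.

\subsection{Correction of approximate solutions}\label{correction}

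\begin{prop}[Uniform correction]\label{correct}
For every $r$, there are $N$, $c>0$ and $C$ with the following property. Let $0<\eps^2\le\eta\le c\,\eps$ and $t_0\in[-\delta,0]$. Let $(f_0,B_0)$ be as in Subsection \ref{eqE}, and let $\Ea\in C^\infty(I\times\TT^3)$ and $H\in\sE$ satisfy
$$|f_0-f^0(t_0)|_N+|B_0-B^0(t_0)|_N+|\Ea-E^0|_N+|H|_N\le\eta\,.$$
Then there is $W\in\sE$ with $|W|_r\le C\eta$ and $\Phi(\Ea+W)=\Phi(\Ea)-H$ on $[t_0,T]$.
\end{prop}

\begin{proof}
All the fields considered below are close to the reference solution in $C^{d_0}$. This fixes $s_0\le\delta$, and then $d_1$. Take $d:=r+d_1+N_0+2d_0$, and $N:=D+3d$ with $D$ as in Lemma \ref{NM}. Let $A\ge1$ be a constant to be chosen, and let $c\le1/A$, so that $A\eta\le\eps$. For $W\in\sE$ with $|W|_{3d}\le1$, define
$$\Psi(W):=\frac1{A\eta}\,\big(\Phi(\Ea+A\eta\,W)-\Phi(\Ea)+H\big)\in\sE\,.$$
We have $\Psi'(W)=\Phi'(\Ea+A\eta W)$ and $\Psi''(W)=A\eta\,\Phi''(\Ea+A\eta W)$.

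By the Lipschitz bound of Lemma \ref{tame}, the profile generated by $\Ea+A\eta W$ satisfies $|F-F^0|_{N_0}\le C\eps$ on $I$, with $C$ independent of $A$. This profile may well violate $(P)$. But Proposition \ref{full} applies with $\tilde F=F^0$, provided that $c$, and hence $\eps$, is small. Moreover,
$$|\Psi(W)|_m\le\frac{|H|_m}{A\eta}+\sup_{0\le\theta\le1}|\Psi'(\theta W)\,W|_m\,.$$
Thus all the hypotheses of Lemma \ref{NM} hold. The constants are finite for every $m$. For $m\le D+d$, they do not depend on $\eps$, $\eta$, $A$ or the data. Since $|\Psi(0)|_{2d}\le1/A$, we can fix $A$ so large that $\Psi$ has a zero $W$ with $|W|_{3d}\le1$. The required correction is $A\eta W$.
\end{proof}

\subsection{Proof of Theorem \ref{theps}}\label{proofeps}
\emph{Part i).} Take $t_0=0$. Let $N_1$ be the integer given by Proposition \ref{correct} for the index $r+d_0$, and put $N:=N_1+r+2d_0$. Apply \eqref{borel} to the sequence $E_l-\partial_t^lE^0(0)$. By \eqref{prepared}, we get a smooth field $\Ea$ with Taylor coefficients $E_l$, and with $|\Ea-E^0|_N\le C\eta$.

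By the definition of the $E_l$, the residual $\Phi(\Ea)$ is flat at $t=0$. Since $E^0$ solves the equation for $\eps=0$ and $\eps^2\le\eta$, Lemma \ref{tame} gives $|\Phi(\Ea)|_{N_1}\le C\eta$. Apply Proposition \ref{correct} with $H:=\Phi(\Ea)\mathbf 1_{t\ge0}$, and with $C\eta$ in place of $\eta$. The field $E:=\Ea+W$ satisfies $\Phi(E)=0$ on $[0,T]$ and $E(0)=E_0$. The constraints follow from \eqref{divPhi}, and \eqref{rate} from Lemma \ref{tame}. For fixed $\eps>0$, uniqueness is the usual $L^2$-estimate on the difference of two smooth solutions.

\smallskip

\noindent\emph{Part ii).} The idea is to switch on the Debye length gradually, before $t=0$. Take $t_0=-\delta$, $(f_0,B_0)=(f^0,B^0)(t_0)$ and $\Ea=E^0$. With $\Phi$ taken at the given value $\eps>0$, put
$$\mathsf R(t):=\eps^2E^0(t_0)+\int_{t_0}^t\Phi(E^0)\,dt'\,.$$
By Lemma \ref{tame}, $\mathsf R=O(\eps^2)$ in every $C^m$. Let $\theta(t)$ be smooth, equal to $0$ for $t\le-2\delta/3$ and to $1$ for $t\ge-\delta/3$. Apply Proposition \ref{correct} with the index $2N+d_0$, with $H:=\partial_t(\theta\mathsf R)$ and $\eta=C\eps^2$. We obtain a field $E$ such that
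$$\Phi(E)=\partial_t\big((1-\theta)\,\mathsf R\big)\,.$$
By \eqref{divPhi}, the quantity $\eps^2\nabla\cdot E-\rho-\nabla\cdot((1-\theta)\mathsf R)$ does not depend on time. It vanishes at $t_0$. Hence we have an exact solution of \eqref{VM}-\eqref{gauss} for $t\ge-\delta/3$, within $O(\eps^2)$ of the reference solution in $C^{2N}$. Its value $\mathsf d^\eps$ at $t=0$ is a datum, since its characteristics are close to those of $f^0$. This datum is $(N,C\eps^2)$-prepared.

Finally, let $|\mathsf d-\mathsf d^\eps|_{2N}\le\eps^{2N+2}$. Denote by $\mathsf d_l$ and $\mathsf d_l^\eps$ the time derivatives of order $l$ at $t=0$ of the two formal solutions. By \eqref{VM}, $\mathsf d_{l+1}$ is a sum of linear and bilinear expressions in $\mathsf d_0,\dots,\mathsf d_l$. These involve at most one derivative and coefficients of size $O(\eps^{-2})$. Since $|\mathsf d^\eps_l|_{2N-l}\le C$, an induction gives
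$$|\mathsf d_l-\mathsf d_l^\eps|_{2N-l}\le C\,\eps^{2N+2-2l}\,,\qquad0\le l\le N\,.$$
Thus $\mathsf d$ is $(N,C_N\eps^2)$-prepared. \qed

\section{Stable configurations}\label{examples}
We now show that the hypothesis of Theorem \ref{theps} can be checked on the initial data. Subsection \ref{criterion} gives a form of Penrose's criterion \cite{Pen60} for compact supports. Subsection \ref{propagation} propagates it in time, and Subsection \ref{maxwellians} gives examples.

\subsection{The Penrose criterion}\label{criterion}
For $|\omega|=1$, let $\phi(y)$ be the integral of $F$ over the plane $\{\omega\cdot v=y\}$. Consider the condition
\begin{equation}\label{pen}
\phi(y)>0\ \text{ and }\ \phi'(y)=0\quad\Longrightarrow\quad\int_\RR\frac{\phi(y')-\phi(y)}{(y'-y)^2}\,dy'<0\,.
\end{equation}

\begin{lem}[A sufficient condition for $(P)$]\label{crit}
Assume that, for every $\omega$, the set $\{\phi>0\}$ is a non-empty interval $(y_-,y_+)$ and \eqref{pen} holds. Then $F$ satisfies $(P)$.
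\end{lem}

\begin{proof}
For $\operatorname{Im}z>0$, put $g(z):=\chi(-iz,\omega)=-\int\phi'(y)\,(y-z)^{-1}\,dy$. This function is continuous up to the real line, where $\operatorname{Im}g=-\pi\phi'$. At a critical point of $\phi$, the value of $g$ is the opposite of the integral in \eqref{pen}. So the boundary values of $g$ are negative outside $(y_-,y_+)$, and they avoid $(-\infty,0]$ inside.

Along the real line, the argument of $g$ therefore increases by at most $2\pi$. Along a large half-circle, it decreases by $2\pi$, because $g\sim-n/z^2$. By the argument principle, $g$ has no zero in the closed half-plane, and the increase is exactly $2\pi$. Compactness and homogeneity give $(P_0)$.

Moreover, $\arg g$ has a harmonic determination which equals $-\pi$ on $(-\infty,y_-]$, lies in $(-\pi,\pi)$ on $(y_-,y_+)$, and equals $\pi$ on $[y_+,\infty)$. At infinity, it is $\pi-2\arg z+o(1)$. The maximum principle gives $|\arg g|<\pi$ for $\operatorname{Im}z>0$. Hence $\chi$ omits the negative axis.
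\end{proof}

\subsection{Propagation of stability}\label{propagation}
Let $\Theta(y):=e^{1/y}$ for $y<0$, and $\Theta(y):=0$ for $y\ge0$. This function is smooth, non-increasing and log-concave.

\begin{prop}[Data which stay stable]\label{persist}
Let $(f_0,B_0)$ be smooth, with $\rho_0=0$, $j_0=\nabla\times B_0$ and $\nabla\cdot B_0=0$. Assume that $f_{1,0}=e^{-g}\,\Theta(h)$, where $g(x,v)$ and $h(x,v)$ are smooth, with uniformly positive Hessians in $v$, and $\min_vh<0$ for all $x$. Assume that the supports of the other species lie in $\{h<0\}$, and that $F_0(x,\cdot)$ satisfies \eqref{pen} for all $(x,\omega)$. Then Theorem \ref{th0} applies, and its solution satisfies $(P)$ for small $|t|$. In particular, Theorem \ref{theps} applies to it for some $T>0$.
\end{prop}

\begin{proof}
Lemma \ref{crit} gives $(P)$ at $t=0$, with a margin uniform in $x$. We have $f_1(t)=e^{-g(t)}\Theta(h(t))$, where $g(t)$ and $h(t)$ are transported by the flow. For small $|t|$, they are still convex in $v$ on a large ball containing the supports. So $f_1(t,x,\cdot)$ is log-concave. By Pr\'ekopa's theorem \cite{Pre73}, so is its marginal $\phi_1$. This marginal is positive on an interval $(y_-,y_+)$ which depends continuously on $(t,x,\omega)$.

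In $(y_-,y_+)$, the derivative $\phi_1'$ vanishes only where $\phi_1$ is maximal. Since $\phi_1$ is uniformly Lipschitz and its maximum is bounded below, such points stay at a fixed distance from $y_\pm$. So do the supports of the marginals of the other species. Hence the critical points of $\phi$ in $\{\phi>0\}=(y_-,y_+)$ stay at a fixed distance from $y_\pm$.

Suppose that \eqref{pen} fails along a sequence $(t_l,x_l,\omega_l,y_l)$ with $t_l\to0$. By the continuity of the boundary values of $\chi$, a subsequence converges to a point where \eqref{pen} fails at $t=0$. This is excluded, and Lemma \ref{crit} concludes.
\end{proof}

\subsection{Truncated local Maxwellians}\label{maxwellians}
Given smooth functions $c_a(x)>0$, $\theta_a(x)>0$ and $u_a(x)$, and radii $r_a>0$, consider
$$f_{a,0}=c_a\,\exp\Big(-\frac{|v-u_a|^2}{2\theta_a}\Big)\,\Theta\big(|v-u_a|^2-r_a^2\big)\,.$$
If $F_0(x,\cdot)$ is a radial function $\mu(|v-u|)$ which is positive on an open ball and zero outside, then $\phi'(y)=-2\pi\,(y-\omega\cdot u)\,\mu(|y-\omega\cdot u|)$. The only critical point in $\{\phi>0\}$ is the maximum, and \eqref{pen} holds.

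\smallskip

\noindent$\bullet$ \emph{Electrons on a fixed background.} Let $\bar\rho=-q_1$. Take any smooth solenoidal field $B_0$ and any $\theta_1$. Put $u_1:=q_1^{-1}\nabla\times B_0$, and adjust $c_1$ so that the density is $1$. Then Proposition \ref{persist} applies. No smallness is needed.

\smallskip

\noindent$\bullet$ \emph{Electrons and ions.} Let $\bar\rho=0$ and $r_2<r_1$. Take any smooth positive densities with $q_1n_1+q_2n_2=0$, any temperatures, and any $u_1$. Put $u_2:=u_1+(q_2n_2)^{-1}\nabla\times B_0$, so that $j_0=\nabla\times B_0$. The condition \eqref{pen} holds when $u_2=u_1$. By the compactness argument of Proposition \ref{persist}, it still holds when $\nabla\times B_0$ is uniformly small enough.

\section{Appendix}\label{appendix}
Subsection \ref{calculus} states the symbolic calculus used in Section \ref{linear}. Subsection \ref{NMsection} gives the Nash--Moser lemma used in Sections \ref{neutral} and \ref{quasi}.

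\subsection{Pseudo-differential operators with a parameter}\label{calculus}
A family of matrix valued symbols $p(t,x,\gamma,\tau,k)$, with $(t,x)\in\RR\times\TT^3$ and $(\tau,k)\in\RR^4$, belongs to $\Gamma^m$ when
$$|\partial_{t,x}^\alpha\partial_{\tau,k}^\beta p|\le C_{\alpha\beta}\,\zeta^{m-|\beta|}\,,\qquad\text{uniformly in }\gamma\ge1\,.$$
Let $\Op$ be the standard quantization. For $p\in\Gamma^m$ and $p'\in\Gamma^{m'}$, the following facts hold. The constants are independent of $\gamma$, and they are controlled by finitely many seminorms.
\begin{itemize}
\item[-] $\|\Op(p)u\|_\sigma\le C\|u\|_{\sigma+m}$.
\item[-] $\Op(p)\Op(p')-\Op(pp')\in\Op(\Gamma^{m+m'-1})$, and $\Op(p)^*-\Op(p^*)\in\Op(\Gamma^{m-1})$.
\item[-] (Sharp G{\aa}rding inequality.) If $p+p^*\ge0$, then $\re\langle\Op(p)u,u\rangle\ge-C\|u\|^2_{(m-1)/2}$.
\end{itemize}
On $\RR^4$, see \cite[Appendix C]{BGS07}, or \cite[Sections 18.5-18.6]{Hor85} with the metric $dt^2+|dx|^2+\zeta^{-2}(d\tau^2+|dk|^2)$. The inequalities pass to periodic functions $u$ by testing them on $\varphi(x/\ell)\,u$, with $\varphi\in C_c^\infty$ and $\ell\to\infty$.

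\subsection{Extension, smoothing and iteration}\label{NMsection}
Seeley's operator \cite{See64} extends functions from $\Omega$ to $\RR\times\TT^3$, with support in $t\le T+1$. It is bounded on every $C^m$ and $\cH^m$, uniformly in $T$. Applied to $e^{-\gamma t}u$, it gives the extension used for Proposition \ref{inverse}.

\smallskip

\noindent Given $e_l\in C^\infty(\TT^3)$, an integer $N$ and $\eta>0$, Borel's lemma provides a smooth function $e$ with
\begin{equation}\label{borel}
\partial_t^le(0,\cdot)=e_l\quad\text{for all }l\,,\qquad|e|_N\le C_N\sum_{l\le N}|e_l|_N+\eta\,.
\end{equation}
It suffices to sum the terms $t^le_l\,\theta(b_lt)/l!$, where $\theta$ is a cutoff equal to $1$ near $0$, with $b_l=1$ for $l\le N$ and $b_l$ large enough for $l>N$.

\smallskip

\noindent Let $\varphi$ be a Schwartz function on $\RR^4$, supported in $t\ge0$, with integral $1$ and all higher moments zero. Its factor in $t$ can be obtained from the function of \cite[Chapter VI, Section 3.2]{Ste70} by a multiplicative convolution with a bump function. The convolution $\mathscr S_\theta$ with $\theta^4\varphi(\theta\,\cdot)$ maps $\sE$ to $\sE$. For $\theta\ge1$ and $m\le m'$, it satisfies
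$$|\mathscr S_\theta u|_{m'}\le C\,\theta^{m'-m}|u|_m\,,\qquad|u-\mathscr S_\theta u|_m\le C\,\theta^{m-m'}|u|_{m'}\,.$$
The next lemma and its proof are those of Saint Raymond \cite{SR89}. We include the argument because we need the dependence of the threshold on the constants.

\begin{lem}[Nash--Moser]\label{NM}
Let $d\ge1$ and $D:=d+(2d+3)(8d+8)$. Let $\Psi$ map $\{W\in\sE;\ |W|_{3d}\le1\}$ to $\sE$. Assume that $\Psi$ is $C^2$ along segments, that $\Psi'(W)$ is invertible, and that, for all $m\ge d$,
\begin{gather*}
|\Psi(W)|_m\le C_m(1+|W|_{m+d})\,,\qquad|\Psi'(W)^{-1}H|_m\le C_m\big(|H|_{m+d}+|W|_{m+d}\,|H|_{2d}\big)\,,\\
|\Psi'(W)Z|_{2d}\le C_d\,|Z|_{3d}\,,\qquad|\Psi''(W)(Z,Z)|_{2d}\le C_d\,|Z|^2_{3d}\,.
\end{gather*}
If $|\Psi(0)|_{2d}$ is smaller than a threshold depending only on $d$ and $(C_m)_{m\le D+d}$, then $\Psi$ has a zero $W\in\sE$ with $|W|_{3d}\le1$.
\end{lem}

\begin{proof}
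Let $\theta_0$ be large, and assume that $|\Psi(0)|_{2d}\le\theta_0^{-4}$. Starting from $W_0:=0$, define
$$\theta_{l+1}:=\theta_l^{5/4}\,,\qquad Z_l:=-\Psi'(W_l)^{-1}\Psi(W_l)\,,\qquad W_{l+1}:=W_l+\mathscr S_{\theta_l}Z_l\,.$$
We prove by induction that $|W_l|_{3d}\le1$ and $|\Psi(W_l)|_{2d}\le\theta_l^{-4}$. With $b_l(m):=1+|W_l|_{m+2d}$, these two bounds imply that
$$|Z_l|_d\le C\theta_l^{-4}\,,\qquad|Z_l|_m\le C_m'\,b_l(m)\,,\qquad b_{l+1}(m)\le C_m'\,\theta_l^{2d}\,b_l(m)\,.$$
Since $\theta_{l+1}^{8d+4}=\theta_l^{8d+4}\,\theta_l^{2d+1}$, we get $b_l(m)\le C''_m\,\theta_l^{8d+4}$ for every $m$, with $C''_D=1$ when $\theta_0\ge C_D'$. Interpolating between the indices $d$ and $D$ gives $|Z_l|_{3d+3}\le C\theta_l^{-3}$. Hence $|W_{l+1}|_{3d}\le C\sum\theta_{l'}^{-3}\le1$ for large $\theta_0$. By Taylor's formula,
$$|\Psi(W_{l+1})|_{2d}\le C\,\big(|Z_l-\mathscr S_{\theta_l}Z_l|_{3d}+|\mathscr S_{\theta_l}Z_l|_{3d}^2\big)\le C\,\theta_l^{-6}\le\theta_{l+1}^{-4}\,.$$
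This closes the induction. The same interpolation, with a larger top index, shows that $|Z_l|_m=O(\theta_l^{-3})$ for every $m$. So $W_l$ converges in $\sE$, and its limit is a zero of $\Psi$.
\end{proof}

\end{document}
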